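\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,hyperref}
\usepackage{tikz}
\usetikzlibrary{shapes}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\kw}{\mathsf{kw}}
\newcommand{\dagw}{\mathsf{dagw}}
\newcommand{\lis}{\mathsf{lis}}
\newcommand{\mlis}{\mathsf{mlis}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\NP}{\mathsf{NP}}

\title{\textbf{Kelly-width is not bounded in terms of DAG-width,\\ and Kelly-width three is NP-complete}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the search game against a lazy and invisible fugitive on digraphs. The least number of searchers that win this game without recontamination is the \emph{Kelly-width} of the digraph. Against an agile and visible fugitive, the corresponding number is the \emph{DAG-width}. Hunter and Kreutzer conjectured that the two parameters are within a constant factor of each other. We construct digraphs of DAG-width at most five and arbitrarily large Kelly-width. On the same digraphs, four searchers capture the lazy fugitive if recontamination is allowed, so no function bounds the cost of monotonicity in this game. We also prove that deciding whether the Kelly-width is at most $k$ is $\NP$-complete for every fixed $k\geq 3$; the cases $k\leq 2$ were known to be polynomial. Moreover, for every constant $K\geq 4$, it is $\NP$-hard to distinguish Kelly-width at most four from Kelly-width larger than $K$.
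\end{abstract}

%-----------------------------------------------------------------------
\section{Introduction}

In a \emph{search game}, a team of searchers tries to capture a fugitive who runs along the unguarded paths of a graph. The fugitive may be \emph{visible} or \emph{invisible}. It may be \emph{agile}, and move whenever it wishes, or \emph{lazy} (also called \emph{inert}), and move only when a searcher is about to land on it. A search strategy is \emph{monotone} if it never gives back to the fugitive a part of the graph from which it was expelled.

On undirected graphs, the games against an agile visible fugitive~\cite{ST93} and against a lazy invisible one~\cite{DKT97} need the same number of searchers, namely the treewidth plus one. In both games, monotone strategies are optimal. Mescoff, Paul and Thilikos~\cite{MPT23} proved that the visible game remains monotone when the searchers may also slide along edges.

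On digraphs, the monotone versions of the two games define two different parameters. The visible game gives the \emph{DAG-width} of Berwanger, Dawar, Hunter, Kreutzer and Obdr\v{z}\'alek~\cite{BDHKO12}. The lazy game gives the \emph{Kelly-width} of Hunter and Kreutzer~\cite{HK08}, which can also be described by the directed elimination orders of Rose and Tarjan~\cite{RT78}. Three questions on Kelly-width go back to~\cite{HK08,KO11}.

\begin{enumerate}
\item \emph{Are the two parameters tied?} Hunter and Kreutzer~\cite{HK08} conjectured that they are within a constant factor of each other. Amiri, Kaiser, Kreutzer, Rabinovich and Siebertz~\cite{AKKRS15} proved that the DAG-width is at most quadratic in the Kelly-width. No bound was known in the other direction.

\item \emph{Is the cost of monotonicity in the lazy game bounded?} Kreutzer and Ordyniak~\cite{KO11} constructed digraphs on which $6p$ searchers win but $7p$ are needed to win monotonically. They left open whether the monotone search number is bounded by a function of the unrestricted one.

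\item \emph{Can Kelly-width at most $k$ be recognized in polynomial time for fixed $k$?} This holds for DAG-width~\cite{BDHKO12}. Kelly-width one means acyclicity, and Meister, Telle and Vatshelle~\cite{MTV10} gave a polynomial-time algorithm for $k=2$. The $\NP$-hardness inherited from treewidth applies only when $k$ is part of the input.
\end{enumerate}
To our knowledge, all three questions have remained open, the last one for every $k\geq 3$.

\paragraph{Our results.} We answer the three questions in the negative, the last one assuming $\mathsf{P}\neq\NP$. We construct $n$-vertex digraphs of Kelly-width $\Omega(\log n/\log\log n)$ that have DAG-width at most five and on which four searchers capture a lazy invisible fugitive (Theorem~\ref{th_sep}). This separation from DAG-width is optimal up to the factor $\log\log n$. The same construction shows that it is $\NP$-hard to distinguish Kelly-width at most four from Kelly-width larger than any given constant (Theorem~\ref{th_gap}). A separate reduction handles $k=3$, so the complexity is now determined for every fixed $k$ (Theorem~\ref{th_np}).

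Some arcs in our constructions resemble the \emph{marginal edges} behind the loose tree-decompositions of~\cite{MPT23}. Such an edge is the only way through a part of a separation. It can therefore be guarded at either end, and searchers who see the fugitive can move the guard to the end that faces it. Here such arcs serve to destroy monotonicity rather than to prove it. Our digraphs contain many arcs of this kind, and the end that should be guarded depends on where the fugitive is. An elimination order must fix all these choices at once. A wrong choice has a bounded cost, and a recursion makes these costs add up. The proofs use no theorem of~\cite{MPT23}. Two standard devices also appear: replicating a subdigraph to force a vertex to be eliminated late, and encoding a clause by a cyclic triple.

%-----------------------------------------------------------------------
\section{Preliminaries}

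\subsection{Basic concepts}

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. Paths are directed. We write $[n]=\{1,\dots,n\}$, and logarithms are in base two. For a digraph $D$ and $X\subseteq V(D)$, we let $\out(X)$ be the set of vertices outside $X$ that have an in-neighbor in $X$. We let $\reach_D(X)$ be the set of vertices reachable from $X$ in $D$, including $X$ itself. A \emph{sink} is a vertex without out-neighbors.

In a 3-CNF formula, every clause consists of exactly three \emph{occurrences} of literals. We arrange them cyclically. For an occurrence $o$, we denote by $o^+$ the next occurrence of its clause and by $\ell(o)$ its literal.

\subsection{Elimination orders and Kelly-width}

An \emph{order} of a digraph $D$ is a linear order $\prec$ of $V(D)$. If $u\prec v$, then $u$ is \emph{earlier} than $v$, and $v$ is \emph{later} than $u$.

\begin{definition}[Kelly-width]\label{def_kw}
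The \emph{support} $\supp(v)$ of a vertex $v$ is the set of vertices $u\succ v$ such that $D$ has a path from $v$ to $u$ whose internal vertices are all earlier than $v$. The \emph{width} of $\prec$ is $\max_v|\supp(v)|$. The \emph{Kelly-width} $\kw(D)$ is one plus the minimum width of an order of $D$.
\end{definition}

This is equivalent to the definition by Kelly-decompositions~\cite{HK08}. Note that $\supp(v)$ contains all later out-neighbors of $v$, and depends only on the set of vertices earlier than $v$. Restricting an order to a subdigraph does not increase its width. We bound supports with the next two lemmas.

\begin{lemma}\label{lem_guard}
Let $v$ be the last vertex of a set $X$. If all vertices of $\out(X)$ are later than $v$, then $\supp(v)\subseteq\out(X)$.
\end{lemma}
\begin{proof}
A path witnessing $u\in\supp(v)$ must leave $X$. Its first vertex outside $X$ belongs to $\out(X)$. This vertex is later than $v$, so it is $u$.
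\end{proof}

\begin{lemma}\label{lem_fan}
Let $v$ be the last vertex of a set $X$, and suppose that $v$ reaches all of $X$ in $D[X]$. If there are $r$ paths that start in $X$, are pairwise disjoint outside $X$, and end at vertices later than $v$, then $|\supp(v)|\geq r$.
\end{lemma}
\begin{proof}
On each path, take the first vertex later than $v$. These vertices lie outside $X$, so they are distinct. Each is the end of a walk from $v$ whose other vertices are $\preceq v$. Shortening the walk to a path shows that it belongs to $\supp(v)$.
\end{proof}

\subsection{Search games on digraphs}

\paragraph{The lazy and invisible fugitive.}
A \emph{search strategy} is a sequence $\langle S_0,\dots,S_\ell\rangle$ of vertex sets with $S_0=\emptyset$. It uses $\max_i|S_i|$ searchers. The sets of \emph{contaminated} vertices are $F_0=V(D)$ and
$$F_{i+1}=\Big(F_i\cup\reach_{D-(S_i\cap S_{i+1})}(F_i\cap S_{i+1})\Big)\setminus S_{i+1}.$$
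The strategy is \emph{winning} if $F_\ell=\emptyset$, and \emph{monotone} if $F_{i+1}\subseteq F_i$ for all $i$. We let $\lis(D)$ be the least number of searchers in a winning strategy, and $\mlis(D)$ the least number in a monotone winning strategy.

\paragraph{The agile and visible fugitive.}
The searchers occupy a set $S$, initially empty, and know the location $v\notin S$ of the fugitive. The \emph{territory} of the fugitive is $\reach_{D-S}(v)$. In each round, the searchers announce their next position $S'$. The fugitive then moves along a possibly trivial path of $D-(S\cap S')$ to a vertex outside $S'$, and is captured if it cannot do so. A strategy is \emph{monotone} if, in every play, each territory is contained in the previous one.

\medskip
We denote the DAG-width by $\dagw$. We need only the following characterizations.

\begin{proposition}[\cite{HK08,BDHKO12}]\label{prop_games}
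For every digraph $D$, we have $\kw(D)=\mlis(D)$, and $\dagw(D)$ is the least number of searchers that have a monotone strategy capturing an agile and visible fugitive.
\end{proposition}

\subsection{Patterns and modules}

Our construction starts from an acyclic digraph together with precedence constraints on its order. Throughout, $K\geq 1$ is an integer and $N=K+1$.

\begin{definition}[Pattern]\label{def_pattern}
A \emph{pattern} is a tuple $\Pi=(H,g,h,P)$ with the following properties:
\begin{enumerate}
\item[\emph{(\textsf{P1})}] $H$ is an acyclic digraph, and $g,h$ are distinct sinks of $H$; the other vertices are called \emph{inner};
\item[\emph{(\textsf{P2})}] $P$ is a set of ordered pairs of distinct inner vertices; if $(a,b)\in P$, then $b$ is called a \emph{head};
\item[\emph{(\textsf{P3})}] every head has an arc to $g$ and a path to $h$.
\end{enumerate}
An order of $H$ is \emph{admissible} if $g$ and $h$ are its last two vertices and $a\prec b$ for all $(a,b)\in P$. The pattern is \emph{easy} if some admissible order has width at most two. It is \emph{$K$-hard} if the restriction of every admissible order to $H-\{g,h\}$ has width larger than $K$.
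\end{definition}

We first replace every inner vertex by many twins. For an inner vertex $v$, let $R(v)$ be the set of inner vertices reachable from $v$, including $v$. A \emph{copy} of $v$ is a pair $(v,\varphi)$, where $\varphi\colon R(v)\to[N]$. The vertices of the digraph $\widehat H$ are $g$, $h$ and all the copies. For every arc $vu$ of $H$, each copy $(v,\varphi)$ has an arc to $(u,\varphi|_{R(u)})$ if $u$ is inner, and to $u$ if $u\in\{g,h\}$. A \emph{class} of $v$ is a set of $N$ copies of $v$ whose maps agree on $R(v)\setminus\{v\}$. As $H$ is acyclic, we have the following.

\begin{observation}\label{obs_unfold}
The members of a class have the same out-neighbors. Forgetting the maps gives an isomorphism from the subdigraph of $\widehat H$ reachable from a copy of $v$ to the subdigraph of $H$ reachable from $v$.
\end{observation}

\begin{definition}[Module]\label{def_module}
Let $Y$ be a set of $N$ vertices and let $z\notin Y$ be a vertex. A \emph{module of depth $d$ attached to $(z,Y)$} is a set of new vertices, with arcs defined as follows.
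\begin{itemize}
\item If $d=0$, it is a single vertex, with arcs to $z$ and to all vertices of $Y$.
\item If $d\geq 1$, take a new instance of $\widehat H$ and identify its vertex $g$ with $z$. Its other vertices form the \emph{core} of the module, and its vertex $h$ is the \emph{hub}. Consider every pair $(y,Y')$ where $y$ is a copy of a head $b$ in the core, and $Y'$ is either $Y$ or a class in the core of a vertex $a$ with $(a,b)\in P$. For each such pair, add $N$ modules of depth $d-1$ attached to $(y,Y')$. These are the \emph{children}. Finally, add an arc from the hub to every vertex of every child. The module is the disjoint union of its core and its children.
\end{itemize}
We call $z$ the \emph{gate} and $Y$ the \emph{clock} of the module; they are not part of it. The digraph $D(\Pi,K)$ consists of a sink $z_0$, a set $Y_0$ of $N$ further sinks, and a module $M_0$ of depth $N$ attached to $(z_0,Y_0)$.
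\end{definition}

Figure~\ref{fig_module} gives an example. By induction on the depth, every module $M$ attached to $(z,Y)$ satisfies
\begin{equation}\label{eq_out}
\out(M)\subseteq\{z\}\cup Y.
\end{equation}
If $\widehat H$ has $c$ vertices, then a module has at most $Nc^2$ children. Hence
\begin{equation}\label{eq_size}
D(\Pi,K)\text{ has size, and can be constructed in time, }(Nc)^{O(N)}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth]
\node[draw,rounded corners] (M1) at (0,0) {child attached to $(y,B)$};
\node[draw,rounded corners] (M2) at (6,0) {child attached to $(y,Y)$};
\node[draw,ellipse,minimum width=1.6cm] (B) at (0,-1.4) {$B$};
\node (y) at (3,-1.4) {$y$};
\node[draw,ellipse,minimum width=1.6cm] (Y) at (6,-1.4) {$Y$};
\node (h) at (0,-2.8) {$h$};
\node (z) at (3,-2.8) {$z$};
\foreach \s/\t in {M1/B,M1/y,M2/y,M2/Y,B/h,B/z,y/h,y/z} \draw[->] (\s) -- (\t);
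\end{tikzpicture}
\caption{\label{fig_module}Two children of a module attached to $(z,Y)$. The vertex $y$ and the class $B$ lie in the core. The arcs from the hub $h$ to the children are not drawn.}
\end{figure}

%-----------------------------------------------------------------------
\section{The cost of monotonicity and the complexity of Kelly-width}

We now state and prove our three theorems.

\begin{theorem}\label{th_sep}
For every $K\geq 2$, there is a digraph $D$ with $2^{O(K\log K)}$ vertices such that
$$\dagw(D)\leq 5,\qquad \lis(D)\leq 4,\qquad\text{and}\qquad \kw(D)=\mlis(D)>K.$$
\end{theorem}

\begin{theorem}\label{th_gap}
For every fixed $K\geq 4$, it is $\NP$-hard to distinguish digraphs of Kelly-width at most $4$ from digraphs of Kelly-width larger than $K$.
\end{theorem}

\begin{theorem}\label{th_np}
For every fixed $k\geq 3$, it is $\NP$-complete to decide whether a digraph has Kelly-width at most $k$.
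\end{theorem}

The central step is Lemma~\ref{lem_hard}, which shows that hard patterns give large Kelly-width. Theorem~\ref{th_sep} follows by applying it to a pattern with two contradictory constraints, for which Lemmas~\ref{lem_visible} and~\ref{lem_lazy} provide the search strategies. For Theorem~\ref{th_gap}, we show that easy patterns give Kelly-width at most four (Lemma~\ref{lem_easy}) and that patterns can encode formulas (Lemma~\ref{lem_formula}). This also proves Theorem~\ref{th_np} for $k\geq 4$. The case $k=3$ is Lemma~\ref{lem_three}.

\subsection{Hard patterns force large Kelly-width}

Given an order, we descend through the modules, following a violated constraint in each of them. The gates that we meet form a path of early vertices, while the hubs are late. The clocks ensure that the vertex at the bottom lies between the two.

\begin{lemma}\label{lem_hard}
If $\Pi$ is $K$-hard, then every order of $D(\Pi,K)$ has width larger than $K$.
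\end{lemma}
\begin{proof}
Suppose that $\prec$ has width at most $K$.

\begin{claim}\label{cl_violated}
For every module of positive depth, there are a pair $(a,b)\in P$, a copy $y$ of $b$ in the core, and a class $A$ of $a$ in the core, such that $y\prec\min A$.
\end{claim}
\noindent\textit{Proof of Claim~\ref{cl_violated}:}
We define labels $\psi(v)\in[N]$ for the inner vertices, treating each vertex after all the others that it reaches. When $v$ is treated, $\psi$ is known on $R(v)\setminus\{v\}$, and this determines a class of $v$ in the core. Choose $\psi(v)$ so that $v^*=(v,\psi|_{R(v)})$ is the earliest member of that class.

The map $v\mapsto v^*$ embeds $H-\{g,h\}$ in $D(\Pi,K)$. So $\prec$ induces an order of $H-\{g,h\}$ of width at most $K$. As $\Pi$ is $K$-hard, appending $g$ and $h$ does not give an admissible order. Hence $b^*\prec a^*$ for some $(a,b)\in P$. We take $y=b^*$ and let $A$ be the class of $a^*$.\hfill$\diamond$

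\medskip
We construct modules $M_0\supseteq M_1\supseteq\dots\supseteq M_N$, where $M_i$ has depth $N-i$ and is attached to a pair $(z_i,Y_i)$. Suppose that $M_i$ is given, with $i<N$, and let $h_i$ be its hub. Take $y$ and $A$ from Claim~\ref{cl_violated}. Set $z_{i+1}=y$, and let $Y_{i+1}$ be whichever of $Y_i$ and $A$ has the later minimum. Then
\begin{equation}\label{eq_clock}
z_{i+1}\prec\min Y_{i+1}\qquad\text{and}\qquad \min Y_i\preceq\min Y_{i+1}.
\end{equation}
The module $M_i$ has $N$ disjoint children attached to $(z_{i+1},Y_{i+1})$. All their vertices are out-neighbors of $h_i$, and $h_i$ has at most $K<N$ later out-neighbors. So one of these children is entirely earlier than $h_i$. We choose it as $M_{i+1}$.

The module $M_N$ is a single vertex $x$, and $x\prec h_i$ for all $i<N$. Since $x$ has $N$ out-neighbors in $Y_N$, we have $\min Y_N\prec x$. By~\eqref{eq_clock}, $x$ is the last vertex of $X=\{x,z_1,\dots,z_N\}$.

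For $i\in[N]$, the vertex $z_i$ is a copy of a head in the core of $M_{i-1}$. By (\textsf{P3}), it has an arc to $z_{i-1}$. Thus $x,z_N,z_{N-1},\dots,z_1$ is a path. By (\textsf{P3}) and Observation~\ref{obs_unfold}, there is also a path from $z_i$ to $h_{i-1}$ inside the core of $M_{i-1}$; it avoids the gate because $g$ is a sink of $H$. These $N$ paths lie in different cores, so they are disjoint. Lemma~\ref{lem_fan} gives $|\supp(x)|\geq N>K$, a contradiction.
\end{proof}

\subsection{Search strategies derived from modules}

Let $\Pi_0$ be the pattern with two inner vertices $a$ and $b$, the four arcs from $\{a,b\}$ to $\{g,h\}$, and $P=\{(a,b),(b,a)\}$. It has no admissible order, so it is $K$-hard for every $K$. In this subsection, $D=D(\Pi_0,K)$.

Consider a module $M$ attached to $(z,Y)$. If its depth is positive, then its core consists of the hub $h$ and two classes $A$ and $B$. Every vertex of $A\cup B$ has exactly the out-neighbors $z$ and $h$. The clock $Y$ is either $Y_0$ or a class in the core of a module that properly contains $M$. In the first case $\out(Y)=\emptyset$. In the second, $\out(Y)$ consists of the gate and the hub of that module. Hence the set
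$$G(M)=\{z\}\cup\out(Y)$$
has at most three vertices and is disjoint from $M\cup Y$. By~\eqref{eq_out},
\begin{equation}\label{eq_guard}
\out(M\cup Y)\subseteq G(M).
\end{equation}
For a child $M'$ of $M$ attached to $(y,Y')$, we have $y\in A\cup B$ and $Y'\in\{Y,A,B\}$. Therefore
\begin{equation}\label{eq_child}
G(M')\subseteq G(M)\cup\{h,y\}.
\end{equation}

\begin{lemma}\label{lem_visible}
Five searchers have a monotone strategy that captures an agile and visible fugitive in $D$.
\end{lemma}
\begin{proof}
We maintain a module $M$, attached to $(z,Y)$, such that the searchers occupy $G(M)$ and the fugitive is in $M\cup Y$. After placing a searcher on $z_0$, this holds for $M_0$. Moves that only add searchers never enlarge the territory.

If all out-neighbors of the fugitive's location are occupied, then one more searcher captures it. This settles the case where $M$ has depth zero. Otherwise, place a searcher on the hub $h$. At most four vertices are now occupied, and the fugitive is still in $M\cup Y$ by~\eqref{eq_guard}. If it is in $Y\cup A\cup B$, one more searcher captures it.

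So suppose that the fugitive is in a child $M'$ attached to $(y,Y')$. Place a searcher on $y$. During this move, all of $\out(M'\cup Y'\cup\{y\})\subseteq G(M)\cup\{h\}$ is occupied, so the fugitive ends in $M'\cup Y'$. By~\eqref{eq_child}, $G(M')$ is now occupied, and we remove all other searchers. By~\eqref{eq_guard}, the territory stays inside $M'\cup Y'$. This set contains no vacated vertex, so the territory does not grow. We continue with $M'$, which has smaller depth.
\end{proof}

When $Y'=Y$, the arc $yz$ is the only arc from the territory to $z$, and it plays the role of a marginal edge of~\cite{MPT23}. Placing a searcher on $y$ and removing the one on $z$ simulates a slide along it. The searchers choose $y$ after seeing the fugitive. Against an invisible fugitive, they can try all choices one after the other, at the price of recontaminating the clocks.

\begin{lemma}\label{lem_lazy}
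We have $\lis(D)\leq 4$.
\end{lemma}
\begin{proof}
Let $F$ be the contaminated set, let $Z$ be disjoint from $F$, and let $v\notin Z$. To \emph{clear $v$ behind $Z$}, the searchers move to $Z$ and then to $Z\cup\{v\}$. The first move does not change $F$. After the second, the contaminated set is contained in $(F\cup\reach_{D-Z}(v))\setminus\{v\}$. We use this operation only with $|Z|\leq 3$.

We prove the following by induction on the depth: if $M$ is attached to $(z,Y)$ and $G(M)\cap F=\emptyset$, then the searchers can make the contaminated set a subset of $(F\setminus M)\cup Y$.

For depth zero, clear the only vertex of $M$ behind $G(M)$ and use~\eqref{eq_guard}. For positive depth, proceed in three steps.
\begin{enumerate}
\item Clear the hub $h$ behind $G(M)$. By~\eqref{eq_guard}, this contaminates only vertices of $M\cup Y$.
\item For each child $M'$ in turn, attached to $(y,Y')$ say, clear $y$ behind $\{z,h\}$ and then apply the induction hypothesis to $M'$.
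\item Clear each vertex of $A\cup B$ behind $\{z,h\}$.
\end{enumerate}
Clearing a vertex of $A\cup B$ behind $\{z,h\}$ contaminates nothing. Each application of the induction hypothesis leaves new contamination only in $Y\cup A\cup B$. So between two applications, $G(M)\cup\{h\}$ and all the children treated so far are uncontaminated. By~\eqref{eq_child}, every application is legitimate. After the third step, $M$ is uncontaminated, as required.

To search $D$, clear the sink $z_0$ behind $\emptyset$, apply the statement to $M_0$, and clear the sinks of $Y_0$ behind $\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_sep}]
Take $D=D(\Pi_0,K)$. Here $\widehat H$ has $2N+2$ vertices, so~\eqref{eq_size} gives the size bound. The rest follows from Lemmas~\ref{lem_hard}, \ref{lem_visible} and~\ref{lem_lazy} and Proposition~\ref{prop_games}.
\end{proof}

\subsection{Elimination orders derived from easy patterns}

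We return to arbitrary patterns. When all constraints can be met, each child can be eliminated after its clock and before its gate.

\begin{lemma}\label{lem_easy}
If $\Pi$ is easy, then $D(\Pi,K)$ has an order of width at most three, for every $K$.
\end{lemma}
\begin{proof}
Fix an admissible order $\lhd$ of $H$ of width at most two. We list the vertices of $D(\Pi,K)$ from the earliest to the latest.

\begin{claim}\label{cl_list}
Let $M$ be a module attached to $(z,Y)$. Suppose that the set $L$ of vertices listed so far is disjoint from $M\cup\{z\}$. Suppose also that there is a set $T$ with $Y\subseteq T\subseteq L$ such that $\out(T)$ has at most two vertices and is disjoint from $L\cup M$. Then the vertices of $M$ can be listed next so that each has a support of size at most three.
\end{claim}

The lemma follows: list $Y_0$, apply the claim to $M_0$ with $T=Y_0$, and list $z_0$ last.

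\medskip
\noindent\textit{Proof of Claim~\ref{cl_list}:}
Whichever vertex of $M$ is listed last, its support is contained in $\{z\}\cup\out(T)$. This follows from~\eqref{eq_out} and Lemma~\ref{lem_guard}, applied to $M\cup T$. It settles the case of depth zero. For positive depth we use induction, and we list the hub last.

We begin with the children whose clock is $Y$, one after the other. Their gates lie in the core, so they are not yet listed. The induction hypothesis applies to each of them with the same set $T$.

Next we go through the inner vertices $v$ of $H$ in the order $\lhd$. For each $v$, we list all its copies in the core, and then all the children whose clock is a class of $v$ in the core.

Consider a copy $y$ of $v$ at the moment it is listed. Let $T_y$ be the set of vertices reachable from $y$ by paths of listed vertices. As $z$ and the hub are not listed, $T_y$ lies in the core. Under the isomorphism of Observation~\ref{obs_unfold}, the listed vertices correspond to the vertices $u\unlhd v$. So $\out(T_y)$ corresponds to the support of $v$ in $H$. It consists of at most two unlisted vertices, each of which is $z$ or lies in the core. By Lemma~\ref{lem_guard}, $|\supp(y)|\leq 2$.

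Now consider a child whose clock is a class $Y'$ of $v$, and put $T'=\bigcup_{y\in Y'}T_y$. The members of $Y'$ have the same out-neighbors, so $\out(T')=\out(T_y)$ for each $y\in Y'$. This set is still unlisted when the child is treated, and it is disjoint from the child. The gate of the child is a copy of a vertex $b$ with $(v,b)\in P$. As $\lhd$ is admissible, we have $v\lhd b$, so the gate is not listed either. The induction hypothesis applies with $T'$.\hfill$\diamond$
\end{proof}

\subsection{Patterns derived from formulas}

Let $\Phi$ be a 3-CNF formula. The pattern $\Pi(\Phi,K)$ has the following inner vertices and arcs.
\begin{itemize}
\item For each variable of $\Phi$, its two literals are vertices, with arcs to $g$ and $h$.
\item For each occurrence $o$, there are vertices $s_o$ and $c_{o,1},\dots,c_{o,N}$, with arcs to $g$ and $h$.
\item For each occurrence $o$, there is a path $x_o,q_{o,1},\dots,q_{o,N}$, an arc from $x_o$ to $g$, and an arc from $q_{o,i}$ to $c_{o,i}$ for every $i\in[N]$.
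\end{itemize}
For every occurrence $o$ and every $i\in[N]$, the set $P$ contains the pairs
$$(q_{o,i},\,s_{o^+}),\qquad (s_o,\,x_o),\qquad (x_o,\,\neg\ell(o)),\qquad (\ell(o),\,c_{o,i}).$$
This digraph is acyclic, and every inner vertex has a path to $h$. The vertices $q_{o,i}$ are the only inner vertices without an arc to $g$, and they are not heads. So $\Pi(\Phi,K)$ is a pattern.

\begin{lemma}\label{lem_formula}
If $\Phi$ is satisfiable, then $\Pi(\Phi,K)$ is easy. Otherwise, it is $K$-hard.
\end{lemma}
\begin{proof}
Fix a satisfying assignment and \emph{select} a true occurrence in each clause. Write $Q_o$ for the sequence $q_{o,1},\dots,q_{o,N}$. We list the vertices as follows:
\begin{enumerate}
\item the sequences $Q_o$ of the selected occurrences;
\item for each clause, with selected occurrence $o$, the sequence
$$s_{o^+},\ x_{o^+},\ Q_{o^+},\ s_{o^{++}},\ x_{o^{++}},\ Q_{o^{++}},\ s_o;$$
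\item the true literals;
\item for each selected occurrence $o$, the vertices $c_{o,1},\dots,c_{o,N}$ followed by $x_o$;
\item the false literals;
\item the remaining vertices $c_{o,i}$, and finally $g$ and $h$.
\end{enumerate}
For a selected occurrence, the four types of pairs go from step 1 to step 2, from 2 to 4, from 4 to 5, and from 3 to 4, respectively. For any other occurrence $o$, the first two types are respected within step 2, while $x_o$ precedes all literals and the vertices $c_{o,i}$ follow them. So the order is admissible.

If $o$ is selected, then all other inner vertices reachable from $x_o$ are earlier than $x_o$, so $\supp(x_o)\subseteq\{g,h\}$. Every other vertex is earlier than all its out-neighbors, of which there are at most two. Hence the width is at most two.

For the second statement, suppose that the restriction of an admissible order $\prec$ to the inner vertices has width at most $K$. Declare a literal $\ell$ true if $\ell\prec\neg\ell$. A linear order cannot increase all the way around a cyclic triple, so every clause has an occurrence $o$ with $s_{o^+}\prec s_o$. If $\ell(o)$ were false, then for all $i,j\in[N]$ we would have
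$$q_{o,i}\prec s_{o^+}\prec s_o\prec x_o\prec\neg\ell(o)\prec\ell(o)\prec c_{o,j}.$$
The support of $x_o$ would then contain the $N>K$ vertices $c_{o,j}$. So $\ell(o)$ is true, and $\Phi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_gap}]
Given a 3-CNF formula $\Phi$ with $m$ clauses, let $D=D(\Pi(\Phi,K),K)$. The pattern has $O(mN)$ inner vertices, and $|R(v)|\leq 2N+1$ for each of them. So $\widehat H$ has $O(mN^{2N+2})$ vertices. By~\eqref{eq_size}, we can construct $D$ in time
\begin{equation}\label{eq_time}
m^{O(K)}\cdot 2^{O(K^2\log K)},
\end{equation}
which is polynomial for fixed $K$. If $\Phi$ is satisfiable, then $\kw(D)\leq 4$ by Lemmas~\ref{lem_formula} and~\ref{lem_easy}. Otherwise, $\kw(D)>K$ by Lemmas~\ref{lem_formula} and~\ref{lem_hard}.
\end{proof}

\subsection{Kelly-width three}

Given a 3-CNF formula $\Phi$, we build a digraph $D_\Phi$ as follows (see Figure~\ref{fig_ring}).
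\begin{itemize}
\item There are three vertices $u_1,u_2,u_3$, each with arcs to all other vertices of $D_\Phi$.
\item For each occurrence $o$, there are six vertices $e_o,p_o,q^1_o,q^2_o,r^1_o,r^2_o$. There is an arc from $e_o$ to $p_o$. The vertices $p_o,q_o^1,q_o^2$ are pairwise joined in both directions. For $j\in[2]$, there are arcs from $q^j_o$ to $r^j_o$, from $r^j_o$ to $u_j$, and from $r^j_o$ to $e_{o^+}$.
\item For each ordered pair $(o,o')$ of occurrences with $\ell(o')=\neg\ell(o)$, there is a vertex $x_{o,o'}$ with arcs to $e_o$, $p_o$ and $x_{o',o}$.
\end{itemize}
The eighteen vertices that the second item creates for a clause form its \emph{ring}. A ring is strongly connected, and its only out-neighbors are $u_1$ and $u_2$.

Here $e_op_o$ is the arc that can be guarded at either end. Each ring needs one of its vertices $e_o$ to be late, while $x_{o,o'}$ can precede $x_{o',o}$ only if $e_o$ is not the last vertex of its ring.

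\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth]
\node (e) at (0,0) {$e_o$};
\node (p) at (1.6,0) {$p_o$};
\node (q1) at (3.2,0.8) {$q_o^1$};
\node (q2) at (3.2,-0.8) {$q_o^2$};
\node (r1) at (4.8,0.8) {$r_o^1$};
\node (r2) at (4.8,-0.8) {$r_o^2$};
\node (f) at (6.4,0) {$e_{o^+}$};
\node (u1) at (6.4,1.4) {$u_1$};
\node (u2) at (6.4,-1.4) {$u_2$};
\node (x) at (0.8,1.4) {$x_{o,o'}$};
\node (xx) at (-1.4,1.4) {$x_{o',o}$};
\foreach \s/\t in {e/p,q1/r1,q2/r2,r1/f,r2/f,r1/u1,r2/u2,x/e,x/p} \draw[->] (\s) -- (\t);
\foreach \s/\t in {p/q1,p/q2,q1/q2,x/xx} \draw[<->] (\s) -- (\t);
\end{tikzpicture}
\caption{\label{fig_ring}One third of a ring. The arcs leaving $u_1$ and $u_2$ are not drawn.}
\end{figure}

\begin{lemma}\label{lem_three}
The formula $\Phi$ is satisfiable if and only if $D_\Phi$ has an order of width at most two.
\end{lemma}
\begin{proof}
Fix a satisfying assignment and select a true occurrence in each clause. We list the vertices as follows.
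\begin{enumerate}
\item List $e_o$ for every unselected $o$. Its support is $\{p_o\}$.
\item In each pair $\{o,o'\}$ of occurrences of opposite literals, at least one is unselected. Choose such an occurrence, say $o$, and list $x_{o,o'}$. Its support is $\{p_o,x_{o',o}\}$.
\item Treat the clauses one by one. If $o$ is the selected occurrence, then for $t=o,o^+,o^{++}$ in this order, list $p_t,q^1_t,q^2_t,r^1_t,r^2_t$. After that, list $e_o$. We have
$$\supp(p_t)=\{q_t^1,q_t^2\},\qquad \supp(q^1_t)=\{q_t^2,r_t^1\},\qquad \supp(q^2_t)=\{r_t^1,r_t^2\}.$$
The support of $r^j_t$ is $\{u_j,p_{t^+}\}$ if $t^+\neq o$, and $\{u_j,e_o\}$ otherwise. The support of $e_o$ is $\{u_1,u_2\}$.
\item List the remaining vertices $x_{o',o}$. All rings are listed by now, so each has support $\{u_1,u_2\}$.
\item List $u_1,u_2,u_3$.
\end{enumerate}
This order has width two.

Conversely, let $\prec$ have width at most two. Each $u_j$ has at most two later vertices, so $u_1,u_2,u_3$ are the last three vertices. We show that the last vertex $v$ of each ring is of the form $e_o$. Suppose not. We find a strongly connected subset $X$ of the ring, with $v\notin X$, and three paths from $X$ to $v$, $u_1$ and $u_2$ that are pairwise disjoint outside $X$.
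\begin{itemize}
\item If $v=p_o$, take $X=\{q_o^1,q_o^2\}$, the arc $q_o^1p_o$, and the paths $q_o^j,r_o^j,u_j$ for $j\in[2]$.
\item If $v\in\{q_o^j,r_o^j\}$, let $X$ be the ring without $q_o^j$ and $r_o^j$. It is strongly connected because it still contains the path $p_o,q_o^{3-j},r_o^{3-j},e_{o^+}$. Take the part of the path $p_o,q_o^j,r_o^j$ up to $v$, and the arcs $r^1_{o^+}u_1$ and $r^2_{o^+}u_2$.
\end{itemize}
By Lemma~\ref{lem_fan}, the last vertex of $X$ has a support of size at least three, a contradiction.

In each clause, select the occurrence $o$ such that $e_o$ is the last vertex of the ring. Suppose that two selected occurrences $o,o'$ have opposite literals. By symmetry, assume that $x=x_{o,o'}$ is earlier than $x'=x_{o',o}$.
\begin{itemize}
\item If $e_o\prec x$, let $X$ consist of $x$ and the ring of $e_o$. Then $x$ is the last vertex of $X$ and reaches all of $X$ in $D_\Phi[X]$. There are arcs from $X$ to the later vertices $x'$, $u_1$ and $u_2$.
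\item If $x\prec e_o$, let $X=\{x\}$. Take the arcs $xx'$ and $xe_o$ and the path $x,p_o,q_o^1,r_o^1,u_1$.
\end{itemize}
In both cases, Lemma~\ref{lem_fan} gives $|\supp(x)|\geq 3$, a contradiction. So the selected literals can all be made true, and $\Phi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_np}]
The width of a given order can be computed in polynomial time, so the problem is in $\NP$. Hardness follows from Lemma~\ref{lem_three} for $k=3$, and from Theorem~\ref{th_gap} with $K=k$ for $k\geq 4$.
\end{proof}

%-----------------------------------------------------------------------
\section{Discussion}

Theorem~\ref{th_sep} gives $n$-vertex digraphs of DAG-width at most five and Kelly-width $\Omega(\log n/\log\log n)$. The usual recursion on balanced separators (see for example~\cite{KKK15}) shows that little more is possible.

\begin{observation}\label{obs_log}
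Every $n$-vertex digraph $D$ satisfies $\kw(D)\leq 1+\dagw(D)\log n$.
\end{observation}
\begin{proof}
Let $k=\dagw(D)$ and $W\subseteq V(D)$. There is a set $S\subseteq W$ of at most $k$ vertices such that every strong component of $D[W]-S$ has at most $|W|/2$ vertices. Otherwise, a visible fugitive could always move to the component with more than $|W|/2$ vertices, because any two such components intersect.

If $|W|\geq 2$, order these components so that no arc goes from an earlier one to a later one, order each of them recursively, and put $S$ last. The support in $D[W]$ of a vertex of a component $C$ is contained in the union of $S$ and its support in $D[C]$. By induction, $D[W]$ has an order of width at most $k\log|W|$.
\end{proof}

We do not know whether the factor $\log\log n$ is necessary. We also leave open whether the constants of Theorem~\ref{th_sep} can be lowered, and whether Theorem~\ref{th_gap} holds with three in place of four.

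Unless $\mathsf{P}=\NP$, Theorem~\ref{th_gap} rules out every constant-factor approximation of Kelly-width. It even rules out finding, for any function $f$, an order of width $f(k)$ in time $n^{f(k)}$ in digraphs of Kelly-width $k$. One can also take $K=\Theta(\log m)$ in the reduction. By~\eqref{eq_time}, it then runs in quasi-polynomial time and produces digraphs with $\log n=O(K^2\log K)$. So, for every $\varepsilon>0$, a polynomial-time approximation with ratio $(\log n)^{1/2-\varepsilon}$ would put $\NP$ in quasi-polynomial time. For comparison, Kintali, Kothari and Kumar~\cite{KKK15} achieve the ratio $O(\log^{3/2}n)$.

Finally, the monotonicity proofs of~\cite{ST93,MPT23} rest on exact obstructions, namely brambles and tight brambles. For fixed $k$, these can be chosen of polynomial size and checked in polynomial time. By Theorem~\ref{th_np}, Kelly-width at most $k$ has no obstruction of this kind for any $k\geq 3$, unless $\NP=\mathsf{coNP}$.

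%-----------------------------------------------------------------------
\end{document}
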